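\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\supp}{supp}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\ol}{\overline}
\newcommand{\cC}{\mathscr{C}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cI}{\mathscr{I}}
\newcommand{\dbar}{\overline{\partial}_b}

\begin{document}
\title[Wave packets and spectral asymptotics of Toeplitz operators]
{A wave packet proof of the semi-classical spectral asymptotics of Toeplitz operators on CR manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

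\begin{abstract}
Herrmann, Hsiao, Marinescu and Shen proved that, on a compact strictly pseudoconvex embeddable CR manifold, the spectral cut-off $\chi(k^{-1}T_P)$ of a first order elliptic Toeplitz operator is a semi-classical Fourier integral operator with the phase of the Szeg\H{o} kernel. We give a short proof of their theorem in its full generality. The Szeg\H{o} kernel is a superposition of Gaussian wave packets, the projection of each packet is an approximate eigenfunction of $T_P$, and the expansion follows from Taylor's formula for $\chi$ and the spectral theorem. The proof needs no resolvent parametrix, no stationary phase formula and no information on the spectrum of $T_P$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Much of the analysis on a strictly pseudoconvex CR manifold rests on the Szeg\H{o} kernel, whose singularity was determined by Boutet de Monvel and Sj\"ostrand \cite{BS}. On the circle bundle of a positive line bundle, the Fourier modes of this kernel are the Bergman kernels of the tensor powers, and Zelditch \cite{Ze} obtained their asymptotic expansion in this way. A general CR manifold has no circle action. Herrmann, Hsiao, Marinescu and Shen \cite{HHMS} replaced the Fourier modes by spectral cut-offs of a first order Toeplitz operator. They proved a full expansion for these cut-offs and deduced CR versions of the theorems of Kodaira and Tian. Our purpose is to give an elementary proof of their expansion.

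Let $(X,T^{1,0}X)$ be a compact orientable strictly pseudoconvex CR manifold of dimension $2n+1$, $n\geq1$, with Levi distribution $HX$ and complex structure $J$ on $HX$. Fix a contact form $\xi$ with kernel $HX$ for which $\mathcal L=\frac12d\xi(\cdot,J\cdot)$ is positive definite on $HX$, and put $dV_\xi=\frac{2^{-n}}{n!}\xi\wedge(d\xi)^n$. The space $L^2(X)$ and all Schwartz kernels are taken with respect to an arbitrary volume form $dV$. We assume that the Kohn Laplacian $\Box_b=\dbar^*\dbar$ on functions has closed range in $L^2(X)$. The Szeg\H{o} projection $\Pi$ is the orthogonal projection onto its kernel, the space of square integrable CR functions.

Let $(D,x)$ be a coordinate patch. We call $\varphi\in\cC^\infty(D\times D)$ a \emph{Szeg\H{o} phase} on $D$ if
\begin{equation}\label{eq:phase}
\im\varphi\geq0,\qquad \varphi(x,y)=0\iff x=y,\qquad d_x\varphi(x,x)=-d_y\varphi(x,x)=\xi_x,
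\end{equation}
and if, modulo a smooth kernel,
\begin{equation}\label{eq:BS}
\Pi(x,y)\equiv\int_0^{+\infty}e^{it\varphi(x,y)}s(x,y,t)\,dt\quad\text{on } D\times D
\end{equation}
for some classical symbol $s\sim\sum_{j\geq0}s_j(x,y)t^{n-j}$. Such phases exist by the Boutet de Monvel--Sj\"ostrand theorem, recalled as Theorem \ref{thm:BS}.

Let $P\in L^1_{\rm cl}(X)$ be a formally self-adjoint classical pseudodifferential operator of order one whose principal symbol satisfies
\[
p(x):=\sigma_P(\xi_x)>0\quad\text{for all } x\in X.
\]
The Toeplitz operator $T_P=\Pi P\Pi$ acts on $\cC^\infty(X)$. As in \cite{BG,HHMS}, it is regarded as a self-adjoint operator on $L^2(X)$, so that functions of $T_P$ are defined. Our proof applies to any self-adjoint extension of $T_P|_{\cC^\infty(X)}$. The result to be proved is \cite[Theorem 1.1]{HHMS}.

\begin{theorem}\label{thm:main}
Let $X$, $\xi$ and $P$ be as above, let $\chi\in\cC^\infty_c((0,+\infty))$ and put $\chi_k(\lambda)=\chi(k^{-1}\lambda)$. For every coordinate patch $(D,x)$ and every Szeg\H{o} phase $\varphi$ on $D$ we have, as $k\to+\infty$,
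\begin{equation}\label{eq:main}
\chi_k(T_P)(x,y)=\int_0^{+\infty}e^{ikt\varphi(x,y)}A(x,y,t,k)\,dt+O(k^{-\infty})\quad\text{on } D\times D,
\end{equation}
where
\begin{equation}\label{eq:symbol}
\begin{split}
&A(x,y,t,k)\sim\sum_{j=0}^{+\infty}A_j(x,y,t)k^{n+1-j}\quad\text{in } S^{n+1}_{\rm loc}(1;D\times D\times\R_+),\\
&A_j\in\cC^\infty(D\times D\times\R_+),\qquad
A_0(x,x,t)=\frac1{2\pi^{n+1}}\frac{dV_\xi}{dV}(x)\,\chi\big(\sigma_P(\xi_x)t\big)\,t^n.
\end{split}
\end{equation}
There is a compact interval $I\Subset\R_+$ such that $A$ and all the $A_j$ vanish for $t\notin I$. Moreover, if $\kappa_1,\kappa_2\in\cC^\infty(X)$ have disjoint supports, then
\begin{equation}\label{eq:off}
\kappa_1\chi_k(T_P)\kappa_2=O(k^{-\infty}).
\end{equation}
\end{theorem}

The proof in \cite{HHMS} develops a method of Galasso and Hsiao \cite{GH}. It constructs a parametrix for $(z-T_P)^{-1}\Pi$ in a class of $z$-dependent Fourier integral operators, using the complex stationary phase formula of Melin and Sj\"ostrand \cite{MS}, and inserts it into the Helffer--Sj\"ostrand formula. The remainders are controlled by elliptic estimates and eigenvalue bounds from the theory of Boutet de Monvel and Guillemin \cite{BG}, and a separate theorem on equivalent phases gives the statement for every $\varphi$. Shen \cite{Sh} extended this argument to forms on Levi non-degenerate manifolds and removed the eigenvalue bounds from it. Another route is indicated in \cite{HHMS}. It starts from a pseudodifferential operator $Q$ with $Q\Pi\equiv\Pi Q$ and $\Pi Q\Pi\equiv T_P$, which exists by \cite[Lemma 12.2]{BG}. It therefore depends on the symbolic calculus of \cite{BG} and on the functional calculus of $Q$.

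We use none of these results. The only substantial theorem we quote is that of Boutet de Monvel and Sj\"ostrand, which already enters the statement of Theorem \ref{thm:main}. The other tools are Taylor's formula, integration by parts, Borel's lemma, Sobolev interpolation and the spectral theorem. We keep the frequency in \eqref{eq:BS} fixed while applying $\chi_k(T_P)$, and integrate over it afterwards. At a fixed frequency the integrand is, for a suitable phase, concentrated at one point of $T^*X$, and both $P$ and $\chi$ can be replaced by Taylor polynomials. Section \ref{sec:strategy} describes this in more detail.

Several of the ingredients have precedents. Expanding a Hamiltonian at the centre of a Gaussian packet goes back at least to Hepp \cite{He}, and wave packet decompositions of Fourier integral operators to C\'ordoba and Fefferman \cite{CF}. The expression of the symbol of a function of an operator by a Taylor series in powers of the operator minus a constant appears in Charles \cite{Ch03} and Gracia-Saz \cite[Lemma 4.2]{Gr}. A filtration like that of Definition \ref{def:packet} is used in \cite{Ch16}. Lemma \ref{lem:phase} recovers properties of the phase originally constructed in \cite{BS} for boundaries of domains, and Lemma \ref{lem:P} is an elementary case of an expansion from \cite{MS}. The proof of Lemma \ref{lem:Pi} adapts the negligible amplitudes of Berman, Berndtsson and Sj\"ostrand \cite{BBS} and the peak sections of Tian \cite{Ti}. That the amplitude in \eqref{eq:main} is a series in the derivatives of $\chi$, as in \eqref{eq:c} below, was shown by Chang, Herrmann and Hsiao \cite{CHH}, building on \cite{HHMS}.

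\section{Preliminaries}

\subsection{Notations}
We put $\R_+=(0,+\infty)$ and $\N_0=\{0,1,2,\ldots\}$. The norms of $L^2(X)$ and of the Sobolev space $H^m(X)$, $m\in\N_0$, are written $\|\cdot\|$ and $\|\cdot\|_m$. Operators and vector fields act on a function of $(x,y)$ in the variable $x$, unless we say otherwise. Such a function is \emph{flat} if it vanishes to infinite order on $\{x=y\}$.

A family of smooth functions on an open set $W$ belongs to $S^m_{\rm loc}(1;W)$ if each derivative is $O(k^m)$, locally uniformly on $W$. It is $O(k^{-\infty})$ if this holds for every $m$, and an operator is $O(k^{-\infty})$ if its kernel is. The expansion in \eqref{eq:symbol} means that $A-\sum_{j<N}A_jk^{n+1-j}\in S^{n+1-N}_{\rm loc}$ for all $N$. A symbol $s(\cdot,t)$ is classical of order $m$ precisely when $h^ms(\cdot,1/h)$ extends smoothly to $h=0$.

Two standard facts will be used repeatedly.

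\smallskip
\noindent\emph{Borel's lemma} (cf.\ \cite[Theorem 1.2.6]{Ho}). If smooth functions $a_j$ vanish along a closed submanifold to orders tending to infinity, there is a smooth function $a$ whose Taylor series along the submanifold is the sum of theirs. We write $a\sim\sum a_j$. One can take $a=\sum\theta_ja_j$ with cut-off functions $\theta_j$, so $a$ vanishes wherever all the $a_j$ do.

\smallskip
\noindent\emph{Interpolation.} Suppose that a family of functions is $O(k^{-N})$ in $L^2_{\rm loc}$ for every $N$, and that each of its local Sobolev norms grows at most polynomially in $k$. Then the family is $O(k^{-\infty})$. This follows from $\|w\|_m^2\leq C\|w\|\,\|w\|_{2m}$ and Sobolev embedding.

\subsection{The Szeg\H{o} kernel and the choice of phase}
We quote the following theorem from \cite{BS}. For abstract CR manifolds under the closed range assumption, see \cite[Part I, Theorem 1.2]{Hs} and \cite{HM}.

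\begin{theorem}\label{thm:BS}
The projection $\Pi$ maps $\cC^\infty(X)$ continuously into itself, and its kernel is smooth off the diagonal. Every point of $X$ has a coordinate neighbourhood with a Szeg\H{o} phase whose symbol satisfies
\begin{equation}\label{eq:s0}
s_0(x,x)=\frac1{2\pi^{n+1}}\frac{dV_\xi}{dV}(x).
\end{equation}
\end{theorem}

Let $\varphi$ be any Szeg\H{o} phase on $D$. We recall the usual way of carrying out the integration in \eqref{eq:BS}. Modulo an entire function of $w$, the integral $\int_1^\infty e^{-tw}t^m\,dt$ equals $m!\,w^{-m-1}$ for integers $m\geq0$, and a constant times $w^{-m-1}\log w$ for integers $m<0$. Sum the coefficients of $\log w$ by Borel's lemma at $w=0$ and put $w=-i\varphi$. This gives $F,G\in\cC^\infty(D\times D)$ with
\begin{equation}\label{eq:FG}
\Pi=F\varphi^{-n-1}+G\log(-i\varphi)\quad\text{for } x\neq y,\qquad F(y,y)=n!\,i^{n+1}s_0(y,y).
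\end{equation}
If $\xi_y(v)=1$, then $F(y,y)=\lim_{\varepsilon\downarrow0}\varepsilon^{n+1}\Pi(y+\varepsilon v,y)$. Hence \eqref{eq:s0} holds for every Szeg\H{o} phase.

We shall multiply $\varphi$ by a factor that makes it almost CR and makes $e^{it\varphi}$ a Gaussian. This relies on the following form of Taylor's formula, which will be used again in Section \ref{sec:packets}. Let $\Omega$ be a coordinate ball with a frame $Z_1,\ldots,Z_n$ of $T^{1,0}X$.

\begin{lemma}\label{lem:div}
Suppose that $\zeta_1,\ldots,\zeta_n\in\cC^\infty(\Omega\times\Omega)$ vanish on the diagonal and that the matrix $(\ol Z_l\zeta_j)$ is invertible. Let $L_1,\ldots,L_n$ be the linear combinations of the $\ol Z_l$ for which $L_j\zeta_l=\delta_{jl}$. Every smooth function $a(x,y)$, possibly depending on parameters, can be written as
\begin{equation}\label{eq:div}
a=a^\flat+\sum_{j=1}^n\zeta_jb_j,\qquad
a^\flat\sim\sum_{\beta\in\N_0^n}\frac{(-\zeta)^\beta}{\beta!}L^\beta a\quad\text{along }\{x=y\},
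\end{equation}
where $\dbar a^\flat$ is flat and $a^\flat$, $b_j$ are supported in $\supp a$.
\end{lemma}

\begin{proof}
Let $e_j$ be the $j$-th unit multi-index. Take
\begin{equation}\label{eq:bj}
b_j\sim\sum_\beta\frac{(-\zeta)^{\beta-e_j}}{\beta!}L^\beta a,
\end{equation}
where $\beta$ runs over the multi-indices whose first non-zero entry is the $j$-th, and put $a^\flat=a-\sum\zeta_jb_j$. By integrability, $[L_j,L_l]$ is a section of $T^{0,1}X$ for each $y$. It annihilates $\zeta_1,\ldots,\zeta_n$, so it is zero. When $L_j$ is applied to the series in \eqref{eq:div}, the terms therefore cancel in pairs. Thus $L_ja^\flat$ is flat for all $j$.
\end{proof}

\begin{lemma}\label{lem:phase}
Let $\varphi$ be a Szeg\H{o} phase on $D$ and let $x_0\in D$. There are a ball $\Omega\Subset D$ centred at $x_0$, a constant $c>0$ and a function $f\in\cC^\infty(\Omega\times\Omega)$ equal to $1$ on the diagonal, such that $\psi=f\varphi$ has the following properties on $\Omega\times\Omega$:
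\begin{equation}\label{eq:psi}
\dbar\psi\ \text{is flat},\qquad \im\psi(x,y)\geq c|x-y|^2,\qquad (\ol Z_lZ_j\psi)\ \text{is invertible}.
\end{equation}
\end{lemma}

\begin{proof}
We shrink $\Omega$ whenever necessary. Let $\cI$ be the ideal of $\cC^\infty(\Omega\times\Omega)$ generated by $\varphi$ and the flat functions. For a section $Z$ of $T^{1,0}X$, write $Z'$ for the same field acting in $y$.

\emph{Step 1: $\ol Z\varphi\in\cI$ and $Z'\varphi\in\cI$.} Let $Y$ be $\ol Z$ or $Z'$. Then $Y\Pi=0$, because the range of $\Pi$ consists of CR functions and $\Pi(x,y)=\ol{\Pi(y,x)}$. Applying $\varphi^{n+2}Y$ to \eqref{eq:FG}, we get $E_0+E_1\log(-i\varphi)=0$ off the diagonal, where
\[
E_0=\varphi\,(YF+\varphi^nG\,Y\varphi)-(n+1)F\,Y\varphi,\qquad E_1=\varphi^{n+2}YG.
\]
On a ray $x=y+\varepsilon v$ with $\xi_y(v)>0$ we have $\log(-i\varphi)=\log\varepsilon+O(1)$. If $E_1$ vanished to a finite order $m$ on this ray, then $|E_0|$ would be comparable to $\varepsilon^m|\log\varepsilon|$, which is impossible for a smooth function. So $E_1$, and with it $E_0$, vanishes to infinite order on the ray. These $v$ form an open set and $y$ is arbitrary, so $E_0$ is flat. Since $F\neq0$ near the diagonal, $Y\varphi\in\cI$.

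\emph{Step 2: second derivatives on the diagonal.} Let $Z,W$ be sections of $T^{1,0}X$. By \eqref{eq:phase}, the derivative of an element of $\cI$ in a direction of $\C HX$ vanishes on the diagonal. Step 1 thus gives $Z\ol W\varphi=\ol Z\,\ol W\varphi=ZZ'\varphi=0$ there. The function $Z\varphi$ vanishes on the diagonal and $Z+Z'$ is tangent to it. Hence, on the diagonal,
\begin{equation}\label{eq:hess}
ZZ\varphi=-Z'Z\varphi=0,\qquad \ol WZ\varphi=\xi([\ol W,Z])=d\xi(Z,\ol W).
\end{equation}
In particular $(\ol Z_lZ_j\varphi)$ is invertible near the diagonal. For $v=Z+\ol Z$ we obtain $v^2\varphi=d\xi(Z,\ol Z)=i\mathcal L(v,v)$ on the diagonal. Therefore the Hessian of $\im\varphi(\cdot,y)$ at its critical point $y$ is positive definite on $H_yX$. Both conclusions persist when $\varphi$ is multiplied by a function equal to $1$ on the diagonal, because $\varphi$ and its derivatives along $HX$ vanish there.

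\emph{Step 3: construction of $\psi$.} Apply Lemma \ref{lem:div} with $\zeta_j=Z_j\varphi$. By Step 1 the $L_j$ preserve $\cI$. Modulo flat functions we can thus write $L^\beta\varphi=g_\beta\varphi$, with $g_0=1$. Take $f_1\sim\sum(-\zeta)^\beta g_\beta/\beta!$ and $\psi_1=f_1\varphi$. Then $f_1=1$ on the diagonal and $\psi_1-\varphi^\flat$ is flat, so $\dbar\psi_1$ is flat. Put $\psi=\psi_1+iC\psi_1^2$ with $C>0$. Then $\dbar\psi$ is still flat, and the Hessian of the imaginary part at $x=y$ has increased by $2C\,\xi_y\otimes\xi_y$. It was positive definite on $H_yX=\ker\xi_y$. For large $C$ it is therefore positive definite on $T_yX$ for $y=x_0$, and so for all nearby $y$. Taylor's formula gives \eqref{eq:psi} on a small ball.
\end{proof}

We fix $\varphi$, $x_0$, $\psi$ and $\Omega$ from now on. We take $\Omega$ so small that $|f-1|\leq\frac13$ and that $d_x\psi$, $d_y\psi$, $d_y\varphi$ have no zeros on $\Omega\times\Omega$. We also fix an open ball $U\Subset\Omega$ around $x_0$ and a function $\theta\in\cC_c^\infty(\Omega)$ equal to $1$ near $\ol U$. \emph{All estimates are understood to be locally uniform in $y\in U$.}

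The next lemma allows us to pass from either of the two phases to the other.

\begin{lemma}\label{lem:change}
Let $(\phi_0,\phi_1)$ be $(\varphi,\psi)$ or $(\psi,\varphi)$. Let $a(x,y,t,\varepsilon)$ be smooth on $\Omega\times U\times\R_+\times[0,\infty)$ and vanish for $t$ outside a compact subset of $\R_+$. There is a smooth function $b$, supported in $\supp a$ and equal to $a$ for $x=y$, such that
\[
\int e^{ikt\phi_1}a(x,y,t,k^{-1})\,dt=\int e^{ikt\phi_0}b(x,y,t,k^{-1})\,dt+O(k^{-\infty})\quad\text{on }\Omega\times U.
\]
\end{lemma}

\begin{proof}
Write $\phi_1=(1+g)\phi_0$, so that $|g|\leq\frac12$ and $g=O(|x-y|)$. For $0\leq r\leq1$ put $\phi_r=(1+rg)\phi_0=(1-r)\phi_0+r\phi_1$. Then $\im\phi_r\geq0$ and $|\phi_r|\geq c'|x-y|^2$ for some $c'>0$. Integrating by parts $N$ times in $t$, we see that an amplitude whose $N$-th $t$-derivative is $O(|x-y|^{2N})$ contributes $O(k^{-N})$ to an integral with the phase $\phi_r$.

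Let $\Phi(r)=\int e^{ikt\phi_r}a\,dt$. Integration by parts also gives
\[
\Phi^{(j)}(r)=\int e^{ikt\phi_r}(iktg\phi_0)^ja\,dt
=\Big(\frac g{1+rg}\Big)^j\int e^{ikt\phi_r}(-\partial_t)^j(t^ja)\,dt.
\]
Thus $\Phi^{(2N)}(r)=O(k^{-N})$, and $\Phi(1)=\sum_{j<2N}\Phi^{(j)}(0)/j!+O(k^{-N})$. Take
\[
b\sim\sum_{j\geq0}\frac{g^j}{j!}(-\partial_t)^j(t^ja)\quad\text{along }\{x=y\}.
\]
The two integrals in the statement then differ by $O(k^{-N})$ for every $N$, locally uniformly. Their derivatives grow at most polynomially in $k$, and we conclude by interpolation.
\end{proof}

\begin{lemma}\label{lem:super}
There are $R\in\cC^\infty(X\times U)$ and a smooth function $a(x,y,h)$ on $\Omega\times U\times[0,\infty)$, vanishing for $x\notin\supp\theta$, such that $a(y,y,0)=s_0(y,y)$ and
\begin{equation}\label{eq:super}
\Pi(x,y)=\int_1^{+\infty}e^{i\tau\psi(x,y)}a(x,y,\tau^{-1})\,\tau^n\,d\tau+R(x,y)\quad\text{on } X\times U.
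\end{equation}
\end{lemma}

\begin{proof}
Choose $\rho\in\cC_c^\infty((\frac12,1))$ with $\int\rho(t)\,dt/t=1$. Then $\int_1^\infty\rho(\tau/k)\,dk/k=1$ for $\tau\geq1$. Insert this in \eqref{eq:BS}, and recall that $(1-\theta(x))\Pi(x,y)$ is smooth on $X\times U$. The amplitude $k^{-n}\theta(x)\rho(t)s(x,y,kt)$ is a smooth function of $(x,y,t,k^{-1})$ up to $k^{-1}=0$. So Lemma \ref{lem:change} gives, modulo smooth kernels,
\[
\Pi\equiv\int_1^\infty\!\!\int e^{ikt\varphi}\theta(x)\rho(t)s(x,y,kt)\,dt\,dk
\equiv\int_1^\infty\!\!\int e^{ikt\psi}b(x,y,t,k^{-1})\,k^n\,dt\,dk,
\]
with $b(y,y,t,0)=\rho(t)t^ns_0(y,y)$. These integrals converge absolutely after pairing with a test function in $y$, since $d_y\varphi$ and $d_y\psi$ do not vanish. Substitute $k=\tau/t$. The region $\tau\leq1$ contributes a smooth kernel, and we obtain \eqref{eq:super} with $a(x,y,h)=\int b(x,y,t,th)\,t^{-n-1}dt$.
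\end{proof}

\subsection{Strategy for the proof of Theorem \ref{thm:main}}\label{sec:strategy}
For fixed $y$ and $\tau$, the function $u=e^{i\tau\psi}a$ in \eqref{eq:super} is a Gaussian of width $\tau^{-1/2}$ centred at $y$, with frequency $\tau\xi_y$. In Section \ref{sec:packets} we show that
\[
v_j=\big(\tau^{-1}T_P-p(y)\big)^j\,\Pi u
\]
is a packet with the same phase and of size $O(\tau^{-j/2})$. In Section \ref{sec:expansion} we apply the spectral theorem to the Taylor remainder of $\chi$ at the point $tp(y)$, where $t=\tau/k$. This gives
\[
\chi_k(T_P)u=\sum_{j<N}\frac{t^j}{j!}\chi^{(j)}\big(tp(y)\big)v_j+O\big((k+\tau)^{-N/2}\big).
\]
Integration against $\tau^nd\tau$ yields the expansion with the phase $\psi$, and Lemma \ref{lem:change} takes us back to $\varphi$. Half-integer powers occur only in the estimates. The amplitudes are smooth in $\tau^{-1}$ throughout, so the expansion proceeds in integer powers of $k$.

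The unit sphere in $\C^{n+1}$ illustrates the argument. Take $\psi=i(1-\langle x,y\rangle)$, and let $T_P$ multiply a homogeneous holomorphic polynomial by its degree. Then $e^{i\tau\psi}=\sum_me^{-\tau}\tau^m\langle x,y\rangle^m/m!$. At $x=y$, the formula above expands the mean of $\chi(m/k)$ for a Poisson distribution in terms of its central moments.

\section{Toeplitz operators and a wave packet calculus}\label{sec:packets}

\subsection{Wave packets}
We consider families $u$ of smooth functions on $X$ with parameters $y\in U$ and $h\in(0,1]$. We write $u=O(h^\infty)$ if $\|u\|_m=O(h^N)$ for all $m$ and $N$. This property is preserved by $P$ and $\Pi$, since both are continuous on $\cC^\infty(X)$.

\begin{definition}\label{def:packet}
A smooth function $a(x,y,h)$ on $\Omega\times U\times[0,\infty)$ has \emph{weight at least $N$} if
\[
\partial_x^\alpha\partial_h^ja(y,y,0)=0\quad\text{for all } y\in U \text{ whenever } |\alpha|+2j<N.
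\]
For $N\leq0$ this is no condition. We denote by $\cA_N$ the space of such functions that vanish for $x$ outside some compact subset of $\Omega$. The \emph{wave packet} with amplitude $a\in\cA_0$ is the family $[a]=e^{i\psi/h}a$, extended by zero to $X$. We denote by $\cW_N$ the space of families $[a]+O(h^\infty)$ with $a\in\cA_N$.
\end{definition}

Thus $x-y$ has weight one and $h$ has weight two. Weights add under multiplication, and an $x$-derivative lowers the weight by at most one. Write $\xi_y=\sum\xi_l(y)\,dx_l$ and $\Lambda_l=-ih\partial_{x_l}-\xi_l(y)$. Then
\begin{equation}\label{eq:Lambda}
\Lambda_l[a]=\big[(\partial_{x_l}\psi-\xi_l(y))a-ih\partial_{x_l}a\big],
\end{equation}
so $\Lambda_l$ raises the weight of the amplitude by at least one. For $a\in\cA_N$, $N\geq0$, Taylor's formula and \eqref{eq:psi} give
\[
\big|[a]\big|\leq C\big(|x-y|+h^{1/2}\big)^Ne^{-c|x-y|^2/h}\leq C'h^{N/2}.
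\]
Together with \eqref{eq:Lambda}, this shows that
\begin{equation}\label{eq:size}
\|u\|_m=O(h^{N/2-m})\quad\text{for } u\in\cW_N.
\end{equation}
In particular, a packet with flat amplitude is $O(h^\infty)$.

\begin{lemma}\label{lem:sum}
Let $a_j\in\cA_{N_j}$, where $N\leq N_j\to\infty$. Let $u$ be a family such that, for all $m$ and $Q$, we have $\|u-\sum_{j<M}[a_j]\|_m=O(h^Q)$ for all sufficiently large $M$. Then $u=[a]+O(h^\infty)$, where $a\in\cA_N$ and $a\sim\sum a_j$ along $\{x=y,\ h=0\}$.
\end{lemma}

\begin{proof}
Take a Borel sum of the $a_j$ along $\{x=y,\ h=0\}$ and multiply it by $\theta(x)$. The result $a$ satisfies $a-\sum_{j<M}a_j\in\cA_{\min_{j\geq M}N_j}$ for all $M$. Now use \eqref{eq:size}.
\end{proof}

\subsection{The action of $P$, $\Pi$ and $T_P$}

\begin{lemma}\label{lem:P}
For $N\geq0$ we have $(hP-p(y))\,\cW_N\subset\cW_{N+1}$.
\end{lemma}

\begin{proof}
Let $a\in\cA_N$. On functions supported in a fixed compact subset of $\Omega$ we have $P=q(x,-i\partial_x)+S$, where $S$ is smoothing and $q$ is a classical symbol with compact $x$-support in $\Omega$, whose principal part is $\sigma_P$ for $x$ near $\ol U$. Since $d_x\psi\neq0$, integration by parts gives $S[a]=O(h^\infty)$.

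The function $\widetilde q(x,\eta,h)=hq(x,\eta/h)$ is smooth for $\eta\neq0$ and $h\geq0$, and $\widetilde q(y,\xi_y,0)=p(y)$. Its $x$-derivatives are $O(1+|\eta|)$ for all $\eta$, uniformly in $h\leq1$. For $M\geq1$, expand it at $\eta=\xi_y$:
\[
\widetilde q=\sum_{|\alpha|<M}q_\alpha(x,y,h)(\eta-\xi_y)^\alpha+r_M,\qquad
|\partial_x^\gamma r_M|\leq C_{M,\gamma}|\eta-\xi_y|^M.
\]
The estimate holds for all $\eta\in\R^{2n+1}$, by Taylor's formula when $|\eta-\xi_y|\leq|\xi_y|/2$ and by the growth bound otherwise. Hence
\[
(hP-p(y))[a]=(q_0-p(y))[a]+\sum_{0<|\alpha|<M}q_\alpha\Lambda^\alpha[a]+r_M(x,-ih\partial_x)[a]+O(h^\infty).
\]
The first term on the right has amplitude in $\cA_{N+1}$. By \eqref{eq:Lambda}, the term of index $\alpha\neq0$ has amplitude in $\cA_{N+|\alpha|}$. The Fourier representation of the remainder, the Cauchy--Schwarz inequality and \eqref{eq:size} give
\begin{align*}
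\|r_M(x,-ih\partial_x)[a]\|_m
&\leq C\int(1+|\eta|)^m|h\eta-\xi_y|^M\big|\widehat{[a]}(\eta)\big|\,d\eta\\
&\leq C'\sum_{|\alpha|=M}\|\Lambda^\alpha[a]\|_{m+n+1}=O(h^{M/2-m-n-1}).
\end{align*}
We conclude by Lemma \ref{lem:sum}.
\end{proof}

To project a packet, we split it into an almost CR part and a part orthogonal to the CR functions, up to an error that carries a factor $h$.

\begin{lemma}\label{lem:Pi}
If $a\in\cA_N$, $N\geq0$, then $\Pi[a]=[\widetilde a]+O(h^\infty)$ for some $\widetilde a\in\cA_N$ with $\widetilde a(y,y,0)=a(y,y,0)$. In particular, $\Pi\cW_N\subset\cW_N$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:div} with $\zeta_j=Z_j\psi$, as we may by \eqref{eq:psi}, to write $a=a^\flat+\sum\zeta_jb_j$. The series \eqref{eq:div} and \eqref{eq:bj} show that $a^\flat\in\cA_N$ and $b_j\in\cA_{N-1}$.

Since $\dbar\psi$ and $\dbar a^\flat$ are flat, $\Box_b[a^\flat]=O(h^\infty)$. The closed range assumption gives $\|w-\Pi w\|\leq C\|\Box_bw\|$ for smooth $w$. So $(1-\Pi)[a^\flat]$ is $O(h^Q)$ in $L^2(X)$ for every $Q$. Its Sobolev norms grow at most polynomially in $h^{-1}$, by the continuity of $\Pi$ on $\cC^\infty(X)$. By interpolation,
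\[
\Pi[a^\flat]=[a^\flat]+O(h^\infty).
\]

The formal adjoint $\ol Z_j^*$ of $\ol Z_j$ is $-Z_j$ plus a smooth function, so
\[
ih\ol Z_j^*[b_j]=[\zeta_jb_j]+ih[\ol Z_j^*b_j].
\]
The left-hand side is orthogonal to all CR functions, so $\Pi$ annihilates it. We obtain
\[
\Pi[a]=[a^\flat]+h\,\Pi[a_1]+O(h^\infty),\qquad a_1=-i\sum_j\ol Z_j^*b_j\in\cA_{N-2}.
\]
Iterating, we find $a_l\in\cA_{N-2l}$, with $a_0=a$, such that for all $M$
\[
\Pi[a]=\sum_{l<M}[h^la_l^\flat]+h^M\Pi[a_M]+O(h^\infty).
\]
The amplitude $h^la_l^\flat$ has weight at least $\max(N,2l)$. By the continuity of $\Pi$, we have $\|h^M\Pi[a_M]\|_m=O(h^{M-m'})$, where $m'$ depends only on $m$. Lemma \ref{lem:sum} now gives $\widetilde a\sim\sum h^la_l^\flat$. Finally, $a^\flat=a$ for $x=y$.
\end{proof}

\begin{theorem}\label{thm:moments}
Let $u\in\cW_0$. Then $v_j:=(hT_P-p(y))^j\,\Pi u$ belongs to $\cW_j$ for every $j\in\N_0$.
\end{theorem}

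\begin{proof}
We have $\Pi v_j=v_j$, and hence $v_{j+1}=\Pi(hP-p(y))v_j$. The claim follows by induction from Lemmas \ref{lem:P} and \ref{lem:Pi}.
\end{proof}

\section{The asymptotic expansion of $\chi_k(T_P)$}\label{sec:expansion}

If $w\in\cC^\infty(X)$, then $T_P(1-\Pi)w=0$. As $\chi(0)=0$, it follows that $\chi_k(T_P)=\chi_k(T_P)\Pi$. Since $p$ is positive and $X$ is compact, we can fix a compact interval $I\Subset\R_+$ that contains $\lambda/p(y)$ for all $\lambda\in\supp\chi$ and $y\in X$.

\begin{lemma}\label{lem:Taylor}
Let $u$ and $v_j$ be as in Theorem \ref{thm:moments}. For $k,\tau\geq1$ put $h=\tau^{-1}$ and $t=\tau/k$. Then, for every $N\geq1$,
\begin{equation}\label{eq:Taylor}
\Big\|\chi_k(T_P)u-\sum_{j<N}\frac{t^j}{j!}\chi^{(j)}\big(tp(y)\big)v_j\Big\|\leq C_N(k+\tau)^{-N/2},
\end{equation}
where $C_N$ is independent of $k$ and $\tau$.
\end{lemma}

\begin{proof}
For all real $\lambda$ and $\mu$ we have
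\[
\Big|\chi(\lambda)-\sum_{j<N}\frac{\chi^{(j)}(\mu)}{j!}(\lambda-\mu)^j\Big|\leq C\,\frac{|\lambda-\mu|^N}{(1+|\mu|)^N}.
\]
For bounded $\mu$ this is Taylor's formula. For large $|\mu|$ the left-hand side equals $|\chi(\lambda)|$, which vanishes unless $|\lambda-\mu|\geq|\mu|/2$.

Take $\mu=tp(y)$, and apply the spectral theorem to the operator $k^{-1}T_P$ and the smooth function $v_0=\Pi u$. Since $k^{-1}T_P-\mu=t(hT_P-p(y))$, the left-hand side of \eqref{eq:Taylor} is at most
\[
C\Big(\frac t{1+tp(y)}\Big)^N\|v_N\|\leq C'\Big(\frac\tau{k+\tau}\Big)^N\tau^{-N/2}\leq C'(k+\tau)^{-N/2}.
\]
Here we used Theorem \ref{thm:moments} and \eqref{eq:size}.
\end{proof}

\begin{theorem}\label{thm:psi}
There is a smooth function $B$ on $\Omega\times U\times\R_+\times[0,\infty)$, vanishing unless $x\in\supp\theta$ and $t\in I$, such that $B(y,y,t,0)=s_0(y,y)\chi(tp(y))t^n$ and
\begin{equation}\label{eq:psiexp}
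\chi_k(T_P)(x,y)=k^{n+1}\int e^{ikt\psi(x,y)}B(x,y,t,k^{-1})\,dt+O(k^{-\infty})\quad\text{on } X\times U.
\end{equation}
\end{theorem}

\begin{proof}
Let $a$ and $R$ be as in Lemma \ref{lem:super}, and put $u=[a]$.

\emph{Step 1: the kernel and its growth in $k$.} We claim that the kernel of $\chi_k(T_P)$ on $X\times U$ is given by
\begin{equation}\label{eq:kernel}
K_k(\cdot,y)=\int_1^{+\infty}\chi_k(T_P)u(\cdot,y,\tau^{-1})\,\tau^n\,d\tau+\chi_k(T_P)R(\cdot,y).
\end{equation}
By Lemma \ref{lem:Taylor}, $\|\chi_k(T_P)u\|$ is $O(1)$ for $\tau\in kI$, and it is $O((k+\tau)^{-N})$ for every $N$ when $\tau\notin kI$. The integral therefore converges absolutely in $L^2(X)$, and its norm is $O(k^{n+1})$. Now pair \eqref{eq:super} with a test function in $y$. The resulting $\tau$-integral converges in $L^2(X)$, because $d_y\psi\neq0$. Applying the bounded operator $\chi_k(T_P)=\chi_k(T_P)\Pi$ and using Fubini's theorem, we obtain the claim.

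The last term of \eqref{eq:kernel} is negligible. Indeed, $|\chi_k(\lambda)|\leq C_Nk^{-N}|\lambda|^N$, so for all $N$ and $\beta$
\begin{equation}\label{eq:R}
\|\chi_k(T_P)\partial_y^\beta R(\cdot,y)\|\leq C_Nk^{-N}\|T_P^N\partial_y^\beta R(\cdot,y)\|=O(k^{-N}).
\end{equation}
Moreover, $h^{|\beta|}\partial_y^\beta u\in\cW_0$. So we may differentiate \eqref{eq:kernel} under the integral sign, and Lemma \ref{lem:Taylor} gives $\|\partial_y^\beta K_k(\cdot,y)\|=O(k^{n+1+|\beta|})$.

By Theorem \ref{thm:BS}, finitely many sets such as $U$ cover $X$. Hence all $y$-derivatives of the kernel of $\chi_k(T_P)$ grow at most polynomially in $L^2(X\times X)$. The same is true of the $x$-derivatives, because the adjoint of $\chi_k(T_P)$ is $\ol\chi_k(T_P)$. Mixed derivatives are bounded in $L^2$ by pure ones, as one sees by Fourier transformation. Thus the kernel is smooth, and each of its Sobolev norms on $X\times X$ grows at most polynomially in $k$.

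\emph{Step 2: the expansion.} By Theorem \ref{thm:moments} we can write $v_j=[a_j]+O(h^\infty)$ with $a_j\in\cA_j$. After multiplying by $\theta$, we may assume that all $a_j$ vanish for $x\notin\supp\theta$. Lemma \ref{lem:Pi} allows us to take $a_0(y,y,0)=s_0(y,y)$. Form the Borel sum
\begin{equation}\label{eq:c}
\widetilde B(x,y,t,h)\sim\sum_{j\geq0}\frac{t^{n+j}}{j!}\chi^{(j)}\big(tp(y)\big)\,a_j(x,y,h)\quad\text{along }\{x=y,\ h=0\},
\end{equation}
and put $B(x,y,t,\varepsilon)=\widetilde B(x,y,t,\varepsilon/t)$. This function has the stated support and the stated value at $x=y$, $\varepsilon=0$.

Let $N>2n+2$, and let $k$ be so large that $kI\subset[1,\infty)$. Insert \eqref{eq:Taylor} and \eqref{eq:R} in \eqref{eq:kernel}. The error in $L^2(X)$ is bounded by a constant times
\[
k^{-N}+\int_1^\infty(k+\tau)^{-N/2}\tau^n\,d\tau=O(k^{n+1-N/2}).
\]
In the remaining terms substitute $\tau=kt$. They vanish unless $t\in I$, and then $h=(kt)^{-1}$ is comparable to $k^{-1}$. Replacing $v_j$ by $[a_j]$ therefore costs $O(k^{-Q})$ for every $Q$. The difference between $\widetilde B$ and the sum of the first $N$ terms of \eqref{eq:c} has weight at least $N$, with bounds uniform in $t\in I$. By \eqref{eq:size} it contributes $O(k^{n+1-N/2})$. Altogether,
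\[
\Big\|K_k(\cdot,y)-k^{n+1}\int e^{ikt\psi(\cdot,y)}B(\cdot,y,t,k^{-1})\,dt\Big\|=O(k^{n+1-N/2})
\]
for all large $N$. The local Sobolev norms of both terms on $X\times U$ grow at most polynomially in $k$, those of $K_k$ by Step 1. Interpolation gives \eqref{eq:psiexp}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Since $\im\psi\geq c|x-y|^2$ and $t\in I$, the integral in \eqref{eq:psiexp} is $O(k^{-\infty})$ off the diagonal. The sets $U$ obtained from all Szeg\H{o} phases and all points $x_0$ cover $X$, so \eqref{eq:off} follows.

Now let $\varphi$ be the given phase on $D$. For each $x_0\in D$, apply Lemma \ref{lem:change} to \eqref{eq:psiexp}. We obtain a neighbourhood $U$ of $x_0$ and a smooth amplitude $B_U(x,y,t,\varepsilon)$, with compact $x$-support in $D$ and with $t$-support in $I$, such that
\[
\chi_k(T_P)(x,y)=k^{n+1}\int e^{ikt\varphi(x,y)}B_U(x,y,t,k^{-1})\,dt+O(k^{-\infty})\quad\text{on } D\times U
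\]
and $B_U(y,y,t,0)=s_0(y,y)\chi(tp(y))t^n$. Choose a locally finite partition of unity $\{\rho_\nu\}$ on $D$, with each $\rho_\nu$ compactly supported in one such neighbourhood $U_\nu$, and put
\[
A(x,y,t,k)=k^{n+1}\sum_\nu\rho_\nu(y)B_{U_\nu}(x,y,t,k^{-1}).
\]
Then \eqref{eq:main} holds. Taylor's formula in $\varepsilon=k^{-1}$ at $\varepsilon=0$ gives the expansion in \eqref{eq:symbol}, and all its coefficients vanish for $t\notin I$. The formula for $A_0(x,x,t)$ follows from \eqref{eq:s0}.
\end{proof}

\end{document}
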